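\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coex}{\mathrm{coex}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\begin{center}
{\LARGE\bf Convergent analytic representation of}\\[3mm]
{\LARGE\bf critical equations of state}
\end{center}

\hfill Claude. Autonomous unpublished manuscript

\bigskip\noindent
\textbf{Abstract.}
We determine all asymptotic equations of state (EOS) compatible with critical
scaling, Griffiths analyticity and the Lee--Yang theorem, for a range of
exponents that includes those of the 3-dimensional Ising universality class.
In an explicit family of generalized polar coordinates, they are precisely the
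EOS of the form $\Omega=r^\beta\phi F(\phi^2)/(1+\phi^2)$, where $F$ has
positive real part in the unit disc. Thus one unconstrained positive measure
describes the states above, at and below the critical temperature.

It follows that the high temperature expansion generates a sequence of rational
approximations, each of which has all three properties exactly. They are proved
to converge geometrically in the whole one-phase region, with sharp two-sided
bounds. After a slight damping they converge uniformly up to the coexistence
curve, even if the EOS has an essential singularity there.

For thermodynamically stable systems, Neumaier's $\Sigma$-explicit EOS
$\Sigma^2=D^{2e_{-1}}W(D^{-e_0}\Theta)$ is recovered as a theorem. We prove that
$D$ is positive and that $W$ is analytic away from coexistence, give an exact
criterion for analyticity at coexistence, and obtain uniformly convergent
analytic approximations to $W$.

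\tableofcontents

\section{Introduction}

The motivation for this paper is the wish for a form of the critical equation of
state that can be refined indefinitely without ever violating the known analytic
properties of the Ising model. Such a form should be general enough to contain
the exact EOS, and the refinements should provably converge to it.

Near a critical point in the Ising universality class, the EOS of a fluid or
magnet reduces to one universal function of one variable. The best numerical
information on it comes from the high temperature side and must be continued
analytically to the coexistence curve. This is usually done with polynomials in
the parametric representation of \textsc{Schofield} \cite{Scho}; see
\textsc{Pelissetto \& Vicari} \cite{PelV}. \textsc{Neumaier} \cite{Neu}
eliminated the parameters and wrote the EOS as
\begin{equation}\label{e.Neu}
\Sigma^2=D^{2e_{-1}}W(D^{-e_0}\Theta),\qquad
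W(\theta)=(\theta_{\max}-\theta)\,C(\theta)^2,
\end{equation}
with a fitted polynomial for $C$. His derivation takes for granted that $D>0$
and that $C$ is analytic on a closed interval ending at the coexistence curve.
The second assumption conflicts with the essential singularity predicted there
by \textsc{Langer} \cite{Lan} and proved at low temperatures by \textsc{Isakov}
\cite{Isa}. Moreover, neither approach says which choices of the free function
respect the theorem of \textsc{Lee \& Yang} \cite{LeeY}, or whether the
continuation from high temperatures converges.

We show that both questions have a complete answer in suitable coordinates.
Section~\ref{s.scaling} states the assumptions, and Section~\ref{s.polar}
constructs the coordinates. Section~\ref{s.EOS} proves the main result, a
description of all EOS that satisfy the assumptions. Section~\ref{s.rational}
derives from it the convergent rational approximations.
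Section~\ref{s.explicit} passes to the $D$-explicit and $\Sigma$-explicit forms.
Section~\ref{s.compare} compares with earlier representations, and
Section~\ref{s.conclusion} sums up. Two appendices verify the conformal map and
treat the classical EOS as an example.

\section{Critical scaling and analyticity}\label{s.scaling}

As in \cite{Neu}, $\Sigma$ is the \textbf{strong scaling field}, $\Theta$ the
\textbf{thermal scaling field}, $D$ the \textbf{dependent scaling field}, and
$\Omega=\partial D/\partial\Sigma$ the \textbf{order
parameter}.\footnote{For a magnet these are the magnetic field, the reduced
temperature, minus the singular part of the free energy, and the magnetization.}
We consider the asymptotic EOS, in which the scaling correction fields are
absent. The critical exponents are related by
\[
\Delta:=\beta\delta,\quad \gamma=\Delta-\beta,\quad 2-\alpha=\Delta+\beta,\quad
e_0=\frac1{2-\alpha},\quad e_{-1}=\Delta e_0 .
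\]
Throughout we assume
\begin{equation}\label{e.exp}
0<\beta<1,\qquad \gamma\ge1,
\end{equation}
so that $\Delta>1$. The 3-dimensional Ising values are $\beta\approx0.33$,
$\gamma\approx1.24$ and $\alpha\approx0.11$ \cite{PelV}.

By an \textbf{EOS} we mean a positive function $\Omega(\Sigma,\Theta)$ of
$\Sigma>0$ and real $\Theta$, extended as an odd function of $\Sigma$. We call
it \textbf{admissible} if it has the following three properties.
\begin{itemize}
\item[(S)] \textbf{Scaling.} $\Omega=\Sigma^{1/\delta}Z(Y)$, where
$Y=\Sigma^{-1/\Delta}\Theta$.
\item[(G)] \textbf{Griffiths analyticity} \cite{Gri}. $Z$ is analytic at $Y=0$,
and for small $\Sigma$ there is a convergent \textbf{high temperature expansion}
\[
\Omega(\Sigma,1)=\Sigma\,\chi(\Sigma^2),\qquad \chi(x)=\sum_{j\ge0}\chi_jx^j .
\]
\item[(LY)] \textbf{Lee--Yang property.} For $\Theta=\pm1$, the function
$\Omega(\cdot,\Theta)$ extends holomorphically to $\Re\Sigma>0$ and has positive
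real part there.
\end{itemize}
The coefficients $\chi_0,\dots,\chi_n$ are obtained by series reversion from the
tabulated universal constants $r_2,\dots,r_{2n+2}$ \cite{ButP}. Where stated, we
also require a \textbf{first-order transition}:
\begin{itemize}
\item[(FO)] $\Omega_\coex:=\lim_{\Sigma\downarrow0}\Omega(\Sigma,-1)$ exists and
is finite and positive.
\end{itemize}

Properties (S), (G) and (FO) are already assumed in \cite{Neu}. Property (LY) is
not an additional hypothesis for the Ising model. By \cite{LeeY}, the
magnetization of a finite ferromagnet in a field $H$ is an average of terms
$(1+\zeta e^{-2H})/(1-\zeta e^{-2H})$ with $|\zeta|=1$, hence has positive real
part for $\Re H>0$. Holomorphic functions with positive real part form a normal
family. If they converge on the positive axis to a finite positive limit, this
limit therefore extends holomorphically, with positive real part. Applying this
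first to the thermodynamic limit and then to the scaling limit gives (LY)
whenever the scaling limit exists.

It is useful to express (LY) through $Z$. Unless otherwise stated, powers and
arguments take their principal values. Put
\begin{equation}\label{e.Opm}
\Omega_\pm(Y):=(\pm Y)^{-\beta}Z(Y),\qquad
S_\pm:=\Big\{Y\ne0:\ |\arg(\pm Y)|<\frac{\pi}{2\Delta}\Big\}.
\end{equation}
Then $\Omega_\pm(Y)=\Omega((\pm Y)^{-\Delta},\pm1)$. So (LY) says that $Z$ is
holomorphic in the two wedges $S_\pm$, with $\Re\Omega_\pm>0$ there. Together
with (G), this makes $Z$ holomorphic in
\[
P_\eps:=S_+\cup S_-\cup\{|Y|<\eps\}
\]
for small $\eps>0$. In particular, $Z$ is analytic on the real line, and
\emph{an admissible EOS is determined by its high temperature expansion}.

In each wedge separately, (LY) is solved by an integral over a density of zeros.
The difficulty is that the wedges only touch at $Y=0$, and (G) demands that the
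two integrals be analytic continuations of each other through this point.

\section{Conformal polar coordinates}\label{s.polar}

We choose coordinates that treat $P_\eps$ as a whole. They depend on two
parameters $\eps>0$ and $0<\kappa\le\kappa_{\max}$, where
\[
u_0:=\sqrt{1-\Delta^{-2}},\qquad \kappa_{\max}:=\frac{1-u_0}{1+u_0},\qquad
u_1:=u_0\,\frac{1+\kappa}{1-\kappa}\in(u_0,1].
\]
On the slit plane $U:=\mathbb C\setminus\{u\in\mathbb R:|u|\ge u_0\}$ we define
\[
q:=\sqrt{1-u^2},\qquad B:=\frac{\Delta q-1}{\Delta q+1},\qquad
N:=\frac{\Delta(1+q)^\Delta}{1+\Delta q}.
\]
Since $\Delta^2q^2-1=\Delta^2(u_0^2-u^2)$, we have
$\sqrt{u_0^2-u^2}\,N=(1+q)^\Delta B^{1/2}$. The function $N$ is also holomorphic
and positive on the whole interval $(-1,1)$.

The \textbf{conformal polar coordinates} are a radial parameter $r>0$ and an
angular parameter $\phi\in[-1,1]$. With $\xi:=\phi^2$ and
\begin{equation}\label{e.u}
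u=u(\xi):=u_0\,\frac{(1-\xi)^2-4\kappa\xi}{(1-\xi)^2+4\kappa\xi},
\end{equation}
they are defined by
\begin{equation}\label{e.coo}
\Theta=\eps\,r\,u,\qquad
\Sigma=r^\Delta\,
\frac{4u_0\sqrt\kappa\;\phi\,(1-\xi)}{(1-\xi)^2+4\kappa\xi}\,N(u).
\end{equation}
For $\phi>0$ the fraction in \eqref{e.coo} equals $\sqrt{u_0^2-u^2}$. Hence the
scaling variable is
\begin{equation}\label{e.Y}
Y=Y(u):=\frac{\eps u}{1+q}\,B^{-1/(2\Delta)}.
\end{equation}
The following facts are proved in Appendix~\ref{s.map}.

\begin{lemma}\label{l.map}
{\rm(a)} $Y(u)$ is odd, real and increasing on $(-u_0,u_0)$, and maps $U$
conformally onto $P_\eps$, preserving each open quadrant. On $(u_0,1]$, the
boundary values of $|Y|$ decrease strictly from $\infty$ to $\eps$.

{\rm(b)} $\Im\log N<0$ in the open first quadrant, for the branch of $\log N$
that is real on $(-1,1)$.
\end{lemma}

Thus $r>0$, $|\phi|<1$ are analytic coordinates for the \textbf{one-phase
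region}, the plane without the half-line $\Sigma=0\ge\Theta$. The high
temperature axis is $\phi=0$, and the two sides of the coexistence curve are
$\phi=\pm1$. The locus $\Theta=0$ is
\[
\xi=\xi_0:=(\sqrt{1+\kappa}-\sqrt\kappa)^2 .
\]

The right side of \eqref{e.u} is a M\"obius transform of the Koebe function
$\xi/(1-\xi)^2$, which maps the unit disc conformally onto
$\mathbb C\setminus(-\infty,-\frac14]$. Hence $u(\xi)$ maps the unit disc
conformally onto $U\cup[u_0,u_1)$, and the segment $(-1,0]$ corresponds to
$[u_0,u_1)$. For $u\in U$ we put $\phi=\sqrt\xi$ and
\[
A:=\frac{\phi}{1+\xi},\qquad w:=\frac{1-\xi}{1+\xi}.
\]
Both have positive real part, and \eqref{e.u} gives
\begin{equation}\label{e.Aw}
A^2=\frac{u_0-u}{4(1-\kappa)(u_1-u)},\qquad
w^2=\frac{\kappa(u_0+u)}{(1-\kappa)(u_1-u)}.
\end{equation}

Any EOS satisfying (S) can now be written as
\begin{equation}\label{e.EOS}
\boxed{\ \Omega=r^\beta\,\frac{\phi}{1+\xi}\,F(\xi)\ }
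\end{equation}
with a unique function $F$ on $(0,1)$. Equivalently,
\begin{equation}\label{e.ZF}
Z(Y(u))=(1+q)^{-\beta}B^{-1/(2\delta)}\,A\,F .
\end{equation}
On the isotherms $\Theta=\pm1$ we have $r=(\pm\eps u)^{-1}$, so that
\begin{equation}\label{e.iso}
\Sigma=(\pm Y)^{-\Delta}=(\pm\eps u)^{-\Delta}\sqrt{u_0^2-u^2}\,N,\qquad
\Omega_\pm(Y)=(\pm\eps u)^{-\beta}A\,F .
\end{equation}
By analytic continuation, these identities persist for all $u\in U$ with
$\pm\Re u>0$ when $Z$ is holomorphic in $P_\eps$. If we insert the high
temperature expansion into \eqref{e.iso} and use \eqref{e.Aw}, we find
\begin{equation}\label{e.HT}
\begin{gathered}
F=2(\eps u)^{-\gamma}N\sqrt{(1-\kappa)(u_0+u)(u_1-u)}\;\chi(x(u)),\\
x(u):=(\eps u)^{-2\Delta}(u_0^2-u^2)N^2 .
\end{gathered}
\end{equation}
On $[u_0,u_1]$ we have $x=-|Y|^{-2\Delta}$. By Lemma~\ref{l.map}, $x$ decreases
there from $0$ to $-\Sigma_1^2$, where
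\begin{equation}\label{e.S1}
\Sigma_1:=\frac{2u_0\sqrt\kappa}{1-\kappa}\,\frac{N(u_1)}{(\eps u_1)^{\Delta}}
\le \mathrm{const}\cdot\eps^{-\Delta}\sqrt\kappa .
\end{equation}
The constant depends only on $\Delta$. Also $\Sigma_1\le\eps^{-\Delta}$, with
equality for $\kappa=\kappa_{\max}$.

\section{A complete critical EOS}\label{s.EOS}

By a \textbf{Carath\'eodory function} we mean a holomorphic function in the unit
disc that has positive real part and is real on $(-1,1)$. By the Herglotz
theorem \cite[Section 1.3]{Sim}, these are exactly the functions
\begin{equation}\label{e.Her}
F(\xi)=\int_0^\pi\frac{1-\xi^2}{1-2\xi\cos t+\xi^2}\,d\mu(t),
\end{equation}
where $\mu$ is an arbitrary nonzero finite positive measure on $[0,\pi]$.

\begin{theorem}\label{t.main}
An EOS is admissible if and only if it is given by \eqref{e.coo} and
\eqref{e.EOS} for some $\eps$, $\kappa$ and some Carath\'eodory function $F$.
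More precisely:

{\rm(a)} For all $\eps>0$ and $0<\kappa\le\kappa_{\max}$, every Carath\'eodory
function defines an admissible EOS.

{\rm(b)} For an admissible EOS, $F$ is a Carath\'eodory function whenever
\begin{itemize}
\item[\rm(i)] $Z$ is holomorphic and zero-free in the disc $|Y|<\eps$, and
$\Re\Omega_\pm(Y)>0$ at the points of this disc with $\pm\Re Y>0$;
\item[\rm(ii)] the series $\chi(x)$ converges for $|x|<\Sigma_1^2$.
\end{itemize}
Condition {\rm(i)} holds for all sufficiently small $\eps$. For fixed $\eps$,
condition {\rm(ii)} holds for all sufficiently small $\kappa$.
\end{theorem}

\begin{proof}
(a) Property (S) holds by construction. By \eqref{e.ZF} and Lemma~\ref{l.map},
$Z$ is holomorphic in $P_\eps$ and positive on the real axis. At $\Theta=1$,
both $\Sigma$ and $\Omega$ are odd analytic functions of $\phi$ near $0$, and
$d\Sigma/d\phi\ne0$ there. This proves (G).

It remains to show that $|\arg\Omega_\pm|<\pi/2$ when $Y(u)\in S_\pm$. This is
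clear for real $u$. By complex conjugation we may assume $\Im u>0$. The angles
\[
a_-:=\arg(u+u_0),\quad a:=\arg u,\quad a_0:=\arg(u-u_0),\quad a_1:=\arg(u-u_1)
\]
satisfy $0<a_-<a<a_0<a_1<\pi$. By \eqref{e.Aw},
\[
\arg A=\tfrac12(a_0-a_1),\qquad
\arg w=\tfrac12(\pi+a_--a_1)\in(0,\tfrac\pi2).
\]
The integrand in \eqref{e.Her} equals
$\big(w\cos^2\frac t2+w^{-1}\sin^2\frac t2\big)^{-1}$, so
$|\arg F|\le\arg w$. Let $\vartheta:=a_0-a_-$ be the angle under which the
segment $[-u_0,u_0]$ is seen from $u$. Then
\[
\arg A-\arg w=-\frac{\pi-\vartheta}2,\qquad
\arg A+\arg w=\frac{\pi+a_0+a_-}2-a_1<\frac{\pi-\vartheta}2 .
\]
Hence $|\arg(AF)|\le(\pi-\vartheta)/2$. In view of \eqref{e.iso}, it suffices to
prove that
\begin{equation}\label{e.key}
\beta\,|\arg(\pm u)|<\vartheta/2\qquad\text{if } Y(u)\in S_\pm .
\end{equation}
The reflection $u\mapsto-\bar u$ preserves $\vartheta$ and exchanges the two
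cases. So let $Y(u)\in S_+$; then $u$ lies in the open first quadrant. Taking
continuous arguments in the first formula of \eqref{e.iso} gives
\[
-\frac\pi2<-\Delta\arg Y=-\Delta a+\frac{a_0+a_--\pi}2+\Im\log N .
\]
By Lemma~\ref{l.map}(b), it follows that $\frac12(a_0+a_-)>\Delta a$. Therefore
\[
\frac\vartheta2=\frac{a_0+a_-}2-a_->(\Delta-1)a\ge\beta a,
\]
where the last step is the assumption $\gamma\ge1$. This proves \eqref{e.key},
and with it (LY).

\medskip
(b) By (LY) and (i), $Z$ is holomorphic and zero-free in $P_\eps$, and
$\Re\Omega_\pm>0$ wherever $Y\in P_\eps$ and $\pm\Re Y>0$. So \eqref{e.ZF}
defines a zero-free holomorphic function $F$ in the unit disc slit along
$(-1,0]$, positive on $(0,1)$.

We first remove the slit. By (ii), $\Omega(\Sigma,1)$ is holomorphic for
$|\Sigma|<\Sigma_1$. In this disc its real part vanishes on the imaginary axis
and is positive to the right of it. Thus $\partial_\Sigma\Omega(iy,1)$ is real
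and nonnegative for $|y|<\Sigma_1$. It cannot vanish, for otherwise
$\Omega(\Sigma,1)-\Omega(iy,1)$ would have a multiple zero and would take values
with negative real part to the right of $iy$. Integrating along the axis, we get
$\chi(x)>0$ for $-\Sigma_1^2<x\le0$.

Now let $u\in U$ be close to a point of $[u_0,u_1)$. Then $\Re Y>0$ and
$|Y|>\Sigma_1^{-1/\Delta}\ge\eps$. Hence $Y\in S_+$ and $|\Sigma|<\Sigma_1$, so
that \eqref{e.HT} holds at $u$. The right side of \eqref{e.HT} is holomorphic
and positive on $[u_0,u_1)$. Thus $F$ extends to a zero-free holomorphic
function in the whole unit disc, positive on $(-1,1)$.

Let $\arg F$ now denote the harmonic branch that vanishes on $(-1,1)$. For
$u\in U$ with $\pm\Re u>0$, \eqref{e.iso} gives
\[
\arg F=\beta\arg(\pm u)+\arg\Omega_\pm-\arg A .
\]
All three arguments on the right lie in $(-\pi/2,\pi/2)$, so $\arg F$ is bounded
in the disc. Let $\xi$ tend to a point of the unit circle other than the four
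points where $u\in\{-u_0,u_1,\infty\}$. Then $u$ tends to a real number outside
$[-u_0,u_1]$. Hence $\arg(\pm u)\to0$, and $\arg A\to0$ by \eqref{e.Aw}. It
follows that $\limsup|\arg F|\le\pi/2$ at such a point. For bounded harmonic
functions, the maximum principle allows finitely many exceptional boundary
points \cite[Section I.1]{GarM}. So $|\arg F|\le\pi/2$ in the disc, and the
inequality is strict because $\arg F(0)=0$.

Finally, $Z(0)>0$ and $\beta<1$. Hence $Z$ is holomorphic and zero-free with
$|\arg Z|<(1-\beta)\pi/2$ in a small disc about $0$, which implies (i). The
assertion about (ii) follows from \eqref{e.S1}.
\end{proof}

The behavior at coexistence is that of $F$ at $\xi=1$. At $\Theta=-1$, the field
$\Sigma$ is an analytic function of $\xi$ with a simple zero at $\xi=1$. Hence
$\Omega(\cdot,-1)$ is $j$ times continuously differentiable, or analytic, up to
$\Sigma=0+$ exactly when $F$ is so up to $\xi=1$. In particular,
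\begin{equation}\label{e.coex}
\Omega_\coex=\tfrac12(\eps u_0)^{-\beta}F(1-).
\end{equation}

The measure $\mu$ has a direct meaning. The boundary intervals $(u_1,1)$ and
$(-1,-u_0)$ correspond to imaginary fields, with
$\Sigma_1<|\Sigma|<\eps^{-\Delta}$ at $\Theta=1$ and with
$0<|\Sigma|<\eps^{-\Delta}$ at $\Theta=-1$. There the factor of $F$ in
\eqref{e.iso} is positive. So the density of Lee--Yang zeros, which is
proportional to $\Re\Omega$, is an explicit positive multiple of the density of
$\mu$. Since $\mu$ is free, the zero densities in these two ranges may be
prescribed independently. In particular, a Yang--Lee edge singularity and an
essential singularity at coexistence can both be built in without loss of
admissibility.

\section{Rational EOS from the high temperature expansion}\label{s.rational}

For any $\eps$ and $\kappa$, formula \eqref{e.HT} turns the series $\chi$ into a
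power series $F(\xi)$. The function $x(u(\xi))$ has a simple zero at $\xi=0$,
and the prefactor does not vanish there. Hence $\chi_0,\dots,\chi_n$ and the
first $n+1$ coefficients of $F$ determine each other. To this series we apply
the algorithm of \textsc{Schur} \cite{Schur},
\begin{equation}\label{e.Schur}
F=c\,\frac{1+\xi f_0}{1-\xi f_0},\qquad
f_j=\frac{s_j+\xi f_{j+1}}{1+s_j\xi f_{j+1}},\qquad c=F(0),\quad s_j=f_j(0).
\end{equation}
Schur's theorem \cite[Section 1.3]{Sim} states that a real power series with
$c>0$ is a Carath\'eodory function if and only if either all \textbf{Schur
parameters} $s_j$ lie in $(-1,1)$, or the recursion stops at a constant
$f_j=\pm1$ with $s_0,\dots,s_{j-1}\in(-1,1)$. In both cases $|f_j|\le1$ in the
disc. Every sequence in $(-1,1)$ occurs, and $c,s_0,\dots,s_{n-1}$ correspond
one-to-one to the first $n+1$ coefficients of $F$.

If the recursion stops, then $f_0(1)=\pm1$ and $F(1)\in\{0,\infty\}$. By
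\eqref{e.coex}, this is impossible under (FO).

Let $F_{n,\tau}$ be the rational function obtained from \eqref{e.Schur} by
replacing $f_n$ with a constant $\tau\in[-1,1]$, and let $\Omega_{n,\tau}$ be
the corresponding EOS. We write $F_n$ and $\Omega_n$ for the case $\tau=0$.

\begin{theorem}\label{t.bounds}
Fix $\eps$ and $\kappa$, and let $c>0$ and $s_0,\dots,s_{n-1}\in(-1,1)$.

{\rm(a)} The EOS $\Omega_n$ is admissible, is analytic up to the coexistence
curve, and satisfies {\rm(FO)} with
\[
\Omega_\coex=\frac c2\,(\eps u_0)^{-\beta}\prod_{j<n}\frac{1+s_j}{1-s_j}.
\]

{\rm(b)} Let $F$ be any Carath\'eodory function with these values of
$c,s_0,\dots,s_{n-1}$, and let $\Omega$ be its EOS. Then $\Omega$ and $\Omega_n$
have the same $\chi_0,\dots,\chi_n$. At every state with $\Sigma>0$, whatever
the sign of $\Theta$,
\begin{equation}\label{e.bounds}
\Omega_{n,-1}\le\Omega\le\Omega_{n,1},\qquad
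\Big|\log\frac{\Omega}{\Omega_n}\Big|\le\xi^n\log\frac{1+\xi}{1-\xi}.
\end{equation}
Each value between the two bounds is attained by some such $F$. For complex
$|\xi|<1$,
\begin{equation}\label{e.complex}
|F(\xi)-F_n(\xi)|\le\frac{4c\,|\xi|^{n+1}}{(1-|\xi|)^2}.
\end{equation}
\end{theorem}

\begin{proof}
(a) Starting from $f_n=0$, \eqref{e.Schur} shows inductively that all $f_j$ are
rational with $|f_j|<1$ on the closed disc. So $F_n$ is holomorphic with
positive real part on the closed disc, and Theorem~\ref{t.main}(a) applies. At
$\xi=1$, each step of the recursion multiplies $(1+f)/(1-f)$ by
$(1+s_j)/(1-s_j)$. Now use \eqref{e.coex}.

(b) The functions $F$ and $F_n$ share their first $n+1$ coefficients, hence the
$\chi_j$ agree for $j\le n$. The coordinates of a state do not depend on $F$, so
in \eqref{e.bounds} we may compare values of $F$ at a fixed $\xi\in(0,1)$. Put
$g_j:=\artanh f_j(\xi)\in[-\infty,\infty]$ and $T(g):=\artanh(\xi\tanh g)$. Then
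\eqref{e.Schur} reads
\[
\log(F/c)=2T(g_0),\qquad g_j=\artanh s_j+T(g_{j+1}).
\]
We have $T(0)=0$, $|T|\le\artanh\xi$, and $0<T'\le\xi$. Thus $F(\xi)$ is a
continuous increasing function of $f_n(\xi)\in[-1,1]$. This gives the two bounds
and, taking $F=F_{n,\tau}$, their sharpness. Replacing $f_n$ by $0$ changes
$T(g_n)$ by at most $\artanh\xi$, and each of the $n$ further applications of
$T$ contracts the change by the factor $\xi$. This gives the second inequality
in \eqref{e.bounds}.

Finally, the functions $f_0$ belonging to $F$ and $F_n$ are bounded by $1$ and
share their first $n$ coefficients. By the Schwarz lemma they differ by at most
$2|\xi|^n$, and \eqref{e.complex} follows from the first formula in
\eqref{e.Schur}.
\end{proof}

The rate $\xi^n$ cannot be improved for this class of EOS. Indeed, if all $s_j$
vanish, the two bounds are $F_{n,\pm1}=c(1\pm\xi^{n+1})/(1\mp\xi^{n+1})$.

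Theorem~\ref{t.bounds} presupposes suitable values of $\eps$ and $\kappa$, and
its bounds degenerate at $\xi=1$. Both restrictions can be removed. Put
\[
\eps_m:=2^{-m},\qquad \kappa_m:=\kappa_{\max}\,\eps_m^{2\Delta+1}
\qquad(m=0,1,2,\dots).
\]
Given $\chi_0,\dots,\chi_n$, let $m(n)$ be the least $m$ for which the Schur
parameters $s_0,\dots,s_{n-1}$, computed with $\eps_m$ and $\kappa_m$, all lie
in $(-1,1)$. We form $F_n$ and $\Omega_n$ with this $m$. We also define the
\textbf{damped approximation} $\widehat\Omega_n$ as the EOS belonging to
\[
\widehat F_n(\xi):=F_n\big((1-d_n)\xi\big),\qquad d_n:=(\log n)^2/n .
\]
This is again a rational function with positive real part on the closed disc.
The construction uses only $\beta$, $\delta$ and $\chi_0,\dots,\chi_n$.

\begin{theorem}\label{t.conv}
Let $\Omega$ be any admissible EOS satisfying {\rm(FO)}.

{\rm(a)} $m(n)$ exists and is constant for large $n$. For its final value,
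$\Omega$ is given by a Carath\'eodory function $F$. Hence \eqref{e.bounds} holds
for all large $n$, and $\Omega_n\to\Omega$ at a geometric rate, with all
derivatives, on compact subsets of the one-phase region.

{\rm(b)} $\widehat F_n\to F$ locally uniformly in the disc and uniformly on
$[0,1]$. Hence $\widehat\Omega_n\to\Omega$ uniformly on bounded subsets of the
half-plane $\Sigma>0$. If $\Omega(\cdot,-1)\in C^j[0,\infty)$, the convergence
holds in $C^j[0,1]$. If $\Omega(\cdot,-1)\in C^{j+1}[0,\infty)$, the error in
$C^j[0,1]$ is $O((\log n)^2/n)$.
\end{theorem}

\begin{proof}
(a) By \eqref{e.S1}, $\Sigma_1=O(\eps_m^{1/2})$. So Theorem~\ref{t.main}(b)
applies for all large $m$, and by (FO) all Schur parameters then lie in
$(-1,1)$. Hence $m(n)$ exists and is bounded. It is nondecreasing, and therefore
eventually constant. For its final value all $s_j$ lie in $(-1,1)$, so the power
series $F$ is a Carath\'eodory function. By Theorem~\ref{t.main}(a), it defines
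an admissible EOS. This has the same high temperature expansion as $\Omega$,
hence equals $\Omega$. The convergence follows from \eqref{e.complex} and
Cauchy's estimates.

(b) On $|\xi|\le1-d_n/2$, \eqref{e.complex} gives
$|F-F_n|\le16c\,d_n^{-2}e^{-(\log n)^2/2}$. By Cauchy's estimates, every
derivative of $F-F_n$ therefore tends to zero on $|\xi|\le1-d_n$ faster than any
power of $1/n$. So it suffices to prove the assertions for $F((1-d_n)\xi)$ in
place of $\widehat F_n(\xi)$. For this function they follow from the uniform
continuity of $F^{(j)}$ on $[0,1]$ and the mean value theorem. The case $j=0$ is
covered by (FO).
\end{proof}

Thus the critical isotherm, the amplitude $\Omega_\coex$ of the coexistence
curve, and the low temperature susceptibility (if $\Omega(\cdot,-1)$ is $C^1$)
are limits of explicit expressions in the high temperature coefficients.

\section{The $D$-explicit and $\Sigma$-explicit forms}\label{s.explicit}

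In this section $0<\alpha<1$, and $\Omega$ is admissible and satisfies (FO). For
$\Sigma>0$, scaling requires $D=\Sigma^{1+1/\delta}V(Y)$, and the relation
$\partial D/\partial\Sigma=\Omega$ becomes
\begin{equation}\label{e.ode}
(2-\alpha)V-YV'=\Delta Z .
\end{equation}
Since $2-\alpha$ is not an integer, exactly one solution is analytic at $Y=0$.
As one checks on the powers of $Y$, it is
\begin{equation}\label{e.V}
V(Y)=\Delta\bigg(\frac{Z(0)}{2-\alpha}+\frac{Z'(0)\,Y}{1-\alpha}
-\int_0^1\frac{Z(tY)-Z(0)-tYZ'(0)}{t^{3-\alpha}}\,dt\bigg).
\end{equation}
This function is holomorphic in the starlike domain $P_\eps$. We obtain the
\textbf{$D$-explicit EOS}
\begin{equation}\label{e.D}
D=|\Sigma|^{1+1/\delta}\,V\big(|\Sigma|^{-1/\Delta}\Theta\big).
\end{equation}
By (G) and (FO), $D$ extends continuously to $\Sigma=0$. With
$D_\pm:=D(0,\pm1)$ we have
\begin{equation}\label{e.Dint}
D=D_\pm|\Theta|^{2-\alpha}+\int_0^\Sigma\Omega(\sigma,\Theta)\,d\sigma
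\qquad\text{for }\pm\Theta>0 .
\end{equation}
Hence $D$ is analytic in the whole one-phase region. The same holds for the
potentials $D_n$ and $\widehat D_n$ of our approximations, since these are
admissible and satisfy (FO). In contrast, polynomial approximations to the
$D$-explicit form of \cite[Section 5]{Neu} have spurious singularities at
$\Sigma=0$.

By \eqref{e.ZF} and \eqref{e.V}, locally uniform convergence of $F$ implies that
of $V$. Integrating over $\Sigma$, we conclude from Theorem~\ref{t.conv} that
$D_n\to D$ geometrically on compact subsets of the one-phase region. Likewise
$\widehat D_n\to D$ uniformly on bounded sets, so that the specific heat
amplitudes $(2-\alpha)(1-\alpha)D_\pm$ converge as well.

We now return to \eqref{e.Neu}. \textbf{Thermodynamic stability} means that $D$
is convex.

\begin{theorem}\label{t.Sigma}
Suppose in addition that $\gamma>1$ and that $D$ is convex.

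{\rm(a)} $D>0$ except at the critical point, and the EOS has the form
\eqref{e.Neu} on the interval
\[
\theta_\coex:=-D_-^{-e_0}\ \le\ \theta\ \le\ \theta_{\max}:=D_+^{-e_0}.
\]
The function $C$ is continuous, vanishes at $\theta_\coex$, and is positive and
analytic on $(\theta_\coex,\theta_{\max}]$. It is analytic at $\theta_\coex$ if
and only if $F$ is analytic at $\xi=1$.

{\rm(b)} For large $n$, $\widehat\Omega_n$ has the form \eqref{e.Neu} with a
function $C_n$ that is analytic on its whole closed interval. The corresponding
$W_n$ converge uniformly to $W$, when all are extended by zero.

{\rm(c)} If $\Omega(\cdot,-1)\in C^1[0,\infty)$ and the Hessian of $D$ is
positive definite in the one-phase region and on each side of the coexistence
curve, then $\widehat D_n$ is convex for large $n$.
\end{theorem}

\begin{proof}
(a) Convexity along $\Sigma=0$ gives $D_\pm\ge0$, because $2-\alpha>1$. Suppose
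that $D_+=0$. By \eqref{e.Dint}, for $\Theta>0$ and $\lambda\downarrow0$,
\[
\lambda^{-2}D(\lambda\Sigma,\Theta)\to\tfrac12\chi_0\Sigma^2\Theta^{-\gamma},
\]
where $\chi_0>0$ by the proof of Theorem~\ref{t.main}(b). The limit would be
convex. But the Hessian determinant of $\Sigma^2\Theta^{-\gamma}$ is
$2\gamma(1-\gamma)\Sigma^2\Theta^{-2\gamma-2}$, which is negative for
$\Sigma\ne0$. Suppose next that $D_-=0$. Then
$\lambda^{-1}D(\lambda,\Theta)\to\Omega_\coex|\Theta|^\beta$ for $\Theta<0$, and
this is not convex since $0<\beta<1$. Hence $D_\pm>0$. Now \eqref{e.Dint} gives
$D>0$ for $\Theta\ne0$, and $V(0)>0$ gives it for $\Theta=0\ne\Sigma$.

The rest of (a) uses only $D_\pm>0$. For $\Sigma>0$ we have
$\theta:=D^{-e_0}\Theta=YV^{-e_0}$ and $D^{-2e_{-1}}\Sigma^2=V^{-2e_{-1}}$. By
\eqref{e.ode},
\[
\frac{d\theta}{dY}=e_{-1}\,Z\,V^{-e_0-1}>0 .
\]
So $Y\mapsto\theta$ is an analytic diffeomorphism from the real line onto
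$(\theta_\coex,\theta_{\max})$. On this interval, $W(\theta):=V^{-2e_{-1}}$ is
positive and analytic.

At $\Theta=1$, the function $D=D_++\frac12\chi_0\Sigma^2+\cdots$ is analytic in
$\Sigma^2$ with nonzero derivative at $0$, and $\theta=D^{-e_0}$. Hence
$W=D^{-2e_{-1}}\Sigma^2$ is analytic at $\theta_{\max}$, with a simple zero.

At $\Theta=-1$ we have $D=(-\theta)^{-1/e_0}$ and $\sqrt W=D^{-e_{-1}}\Sigma$,
which tends to $0$ at $\theta_\coex$. Here $D$ is a $C^1$ function of
$\Sigma\ge0$ with derivative $\Omega_\coex>0$ at $0$. Thus $\sqrt W$ is analytic
at $\theta_\coex$ exactly when $D$ is analytic in $\Sigma$ at $0+$, that is,
when $F$ is analytic at $\xi=1$.

(b) Since $\widehat D_n(0,\pm1)\to D_\pm>0$, the preceding argument applies to
$\widehat\Omega_n$ for large $n$, and $\widehat F_n$ is analytic at $\xi=1$. The
graph of $W_n$ is the curve
$(\widehat D_n^{-e_0}\Theta,\ \widehat D_n^{-2e_{-1}}\Sigma^2)$, taken at $r=1$,
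$0\le\phi\le1$. These curves converge uniformly to the graph of $W$. As $W$ is
uniformly continuous and vanishes at both end points, $W_n\to W$ uniformly.

(c) By Theorem~\ref{t.conv}(b), $\widehat D_n(\cdot,-1)\to D(\cdot,-1)$ in $C^2$
on bounded intervals $[0,\Sigma_0]$. By scaling, the full Hessians converge near
the coexistence curve. Elsewhere they converge because $\widehat F_n\to F$
locally uniformly in the disc. So for large $n$, the Hessian of $\widehat D_n$
is positive definite on the compact arc $r=1$, $0\le\phi\le1$, and by scaling on
the half-plane $\Sigma>0$. Being convex and increasing in $\Sigma$ there,
$\widehat D_n$ has a convex even extension.
\end{proof}

The analyticity of $C$ at coexistence assumed in \cite{Neu} is thus not a
consequence of admissibility: $F$ fails to be analytic at $\xi=1$ whenever $\mu$
has a density that is not analytic at $t=0$. Part (b) shows that analytic forms
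\eqref{e.Neu} approximate the exact EOS arbitrarily well nevertheless.

\section{Comparison with earlier representations}\label{s.compare}

The coordinates \eqref{e.coo} are generalized polar coordinates in the sense of
\cite{Neu}, and go back to the idea of \textsc{Schofield} \cite{Scho}. The
earlier work closest to ours is of four kinds.

$\bullet$ The continuation of the high temperature series by polynomial
parametric forms is due to \textsc{Guida \& Zinn-Justin} \cite{GuiZ}. It was
refined by \textsc{Campostrini} et al.\ \cite{Cam} and by \textsc{Butera \&
Pernici} \cite{ButP}. These forms satisfy (S) and (G), but do not impose (LY).
Their accuracy is judged by comparing successive orders. The complex
singularities of such forms were examined by \textsc{Karsch} et al.\ \cite{Kar}.

$\bullet$ At a fixed temperature, the Lee--Yang theorem leads to Stieltjes
functions and to Pad\'e bounds; see \textsc{Baker} \cite{Bak} and
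\textsc{Bessis} et al.\ \cite{Bes}. In the scaling limit this gives one positive
measure for each sign of $\Theta$. It does not carry information from one sign
to the other, and the approximants do not satisfy (G).

$\bullet$ The wedge geometry of the $Y$-plane is familiar from \textsc{Fonseca
\& Zamolodchikov} \cite{FonZ}; see also \textsc{An} et al.\ \cite{An}. The
dispersion relation that joins the two sides in \cite{FonZ} rests on an
``extended analyticity'' conjecture about the region between the wedges. Here
only a small disc of that region is used. \textsc{Kent-Dobias \& Sethna}
\cite{KenS,Set} build the Langer and Yang--Lee singularities into a parametric
form for the 2-dimensional model, and observe rapid convergence numerically.

$\bullet$ \textsc{Ba\c{s}ar} et al.\ \cite{Bas} use uniformizing maps to pass
from high to low temperatures, and demonstrate this for the mean field EOS. The
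Schur algorithm has been used to preserve positivity in the analytic
continuation of Green's functions by \textsc{Fei} et al.\ \cite{Fei}.

The Herglotz and Schur theorems are classical. What is new is the reduction of
(S), (G) and (LY), taken together, to a single positivity condition in
Theorem~\ref{t.main}. To our knowledge, no earlier representation has been shown
to be complete in this sense. Nor do we know of an earlier proof of convergence
for a continuation of the nonclassical critical EOS from high to low
temperatures.

\section{Conclusion}\label{s.conclusion}

The critical EOS that obey scaling, Griffiths analyticity and the Lee--Yang
theorem are exactly those of the form \eqref{e.coo}, \eqref{e.EOS} with a
Carath\'eodory function $F$. They can be approximated by rational EOS whose
coefficients are restricted only by $c>0$ and $|s_j|<1$. The coefficients are
computable from the high temperature expansion, and the approximations converge
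on both sides of the critical temperature. The $D$-explicit form, and for stable
systems the $\Sigma$-explicit form, follow and inherit this convergence.

The existence of the scaling limit and Griffiths analyticity remain assumptions
for the 3-dimensional Ising model, as they are in \cite{Neu}. We have not
treated corrections to scaling and have made no numerical fit. To use
\eqref{e.bounds} as a certified bound at a given finite order, one must know a
pair $\eps,\kappa$ for which $F$ is a Carath\'eodory function;
Theorem~\ref{t.conv} finds such a pair eventually, but does not say at which
order. Finally, convexity of the approximations is guaranteed only at high
order, under the conditions of Theorem~\ref{t.Sigma}(c).

\appendix

\section{The conformal map}\label{s.map}

We prove Lemma~\ref{l.map}.

(a) For $u\in U$, $q$ has positive real part and avoids $(0,1/\Delta]$. So $B$
lies in the unit disc and avoids $(-1,0]$. Hence $Y(u)$ is holomorphic and odd
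in $U$, and real on $(-u_0,u_0)$. Using $dq/du=-u/q$, we find
\begin{equation}\label{e.logder}
\frac{uY'}{Y}=\frac1q\Big(1+\frac{u^2}{\Delta^2q^2-1}\Big)
=\frac{u_0^2\,q}{u_0^2-u^2}.
\end{equation}
Let $Q$ be the open first quadrant. For $u\in Q$, $q$ lies in the open fourth
quadrant, and $-\pi<\arg B<0$. The function $Y$ extends continuously to the
closure of $Q$ in the Riemann sphere. By \eqref{e.Y} and \eqref{e.logder}, it
behaves on the boundary as follows.
\begin{itemize}
\item On $[0,u_0]$, $Y$ increases from $0$ to $\infty$.
\item On $(u_0,1]$, we have $\arg B=-\pi$, so $\arg Y=\pi/(2\Delta)$. The
modulus $|Y|$ decreases strictly from $\infty$ to $\eps$.
\item On $(1,\infty)$, we have $q=-i\sqrt{u^2-1}$, and \eqref{e.logder} is a
positive multiple of $i$. So $|Y|=\eps$, and $\arg Y$ increases strictly from
$\pi/(2\Delta)$ to $\pi/2$.
\item On the positive imaginary axis, $Y/i$ increases from $0$ to $\eps$.
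\end{itemize}
Thus $Y$ maps $\partial Q$ bijectively onto the boundary of $P_\eps\cap Q$, a
Jordan curve on the sphere.

The harmonic function $\arg u-\arg(1+q)-\arg B/(2\Delta)$, a branch of $\arg Y$,
is bounded in $Q$. Apart from the points $0$ and $u_0$, it has boundary values
in $[0,\pi/2]$. So $Y(Q)\subset Q$. Hence $1/(1+Y)$ is holomorphic in $Q$,
finite and continuous on its closure, and injective on $\partial Q$. Such a
function maps $Q$ conformally onto the interior of the image curve
\cite[Section 2.3]{Pom}. Therefore $Y$ maps $Q$ conformally onto $P_\eps\cap Q$.

By symmetry, the same holds in the other quadrants. The interval $(-u_0,u_0)$
and the imaginary axis are mapped bijectively onto the real axis and onto
$i(-\eps,\eps)$, respectively. So $Y$ is a bijection from $U$ onto $P_\eps$.

(b) As a function of $q$, $N$ satisfies $N=\Delta$ at $q=0$ and
\[
\frac{d\log N}{dq}=\frac{\Delta(\Delta-1)\,q}{(1+q)(1+\Delta q)} .
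\]
Integrating along the segment from $0$ to $q$ gives
\[
\log\frac N\Delta=\Delta(\Delta-1)\int_0^1
\frac{t\,dt}{(q^{-1}+t)(q^{-1}+\Delta t)} .
\]
For $u\in Q$, both factors in the denominator have arguments in $(0,\pi/2)$. So
the integrand has negative imaginary part, and $\Im\log N<0$. \qed

\section{The classical EOS}\label{s.classical}

The parameters $\eps$ and $\kappa$ need not be small. We show this for the
classical EOS $\Sigma=\Theta\Omega+\Omega^3$, where $\beta=\frac12$, $\gamma=1$,
$\Delta=\frac32$, and $Z^3+YZ=1$.

Properties (S) and (G) are clear. For $\Re\Sigma>0$, the equation
$\Omega^3\pm\Omega=\Sigma$ has no root on the imaginary axis. So the number of
roots in the right half-plane is constant, and it equals one for $\Sigma>0$.
This gives (LY).

Take $\eps=3\cdot2^{-2/3}$ and $\kappa=\kappa_{\max}$. The discriminant of the
cubic for $Z$ vanishes only at $|Y|=\eps$, so $Z$ is holomorphic and zero-free
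for $|Y|<\eps$. If $Z=\rho e^{\pm i\pi/3}$ with $\rho>0$, then
$|Y|=(1+\rho^3)/\rho\ge\eps$. Hence $|\arg Z|<\pi/3$ in the disc.

Suppose that $\Re\Omega_\pm=0$ at a point of the disc with $\pm\Re Y>0$. Then
$(\pm Y)^{-3/2}=\Omega_\pm^3\pm\Omega_\pm$ is purely imaginary, so
$|\arg(\pm Y)|=\pi/3$. By \eqref{e.Opm}, this forces
$|\arg Z|\ge\frac\pi2-\frac\pi6=\frac\pi3$, a contradiction. Thus (i) holds.
Condition (ii) holds too, because $\Sigma_1=\eps^{-3/2}=2/\sqrt{27}$ is the
radius of convergence of the series for $\Omega(\Sigma,1)$.

Here $u_0=\sqrt5/3$ and $\kappa=(3-\sqrt5)/(3+\sqrt5)$, so that
$\xi_0=0.474\ldots$. On the critical isotherm, which lies infinitely far outside
the disc of convergence of the high temperature series, \eqref{e.bounds} gives
\[
\big|\log(\Omega/\Omega_n)\big|<1.04\cdot0.475^{\,n}.
\]
Each further coefficient more than halves the error bound.

\end{document}
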